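\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Matching Upper and Lower Bounds for the Number of Stages in Competitive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many stages of parallel tests a deterministic competitive group testing algorithm needs to find an unknown number $d$ of defectives among $n$ items. Damaschke and Sheikh Muhammad showed in 2010 that the answer lies between $\Omega(\log d/\log\log d)$ and $O(\log d)$. We close this gap. First we construct, for every $\epsilon>0$, an algorithm with $(1+o(1))\log d/\log\log d$ stages and only $(1+\epsilon)d\log(n/d)+O_\epsilon(d)$ tests. Then we prove that the leading constant $1$ in the number of stages is best possible for every competitive algorithm and all $n>d$.
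\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ \textit{items} which contains an unknown set $D$ of $d$ \textit{defectives}. A test of a \textit{pool} $W\subseteq S$ is \textit{positive} if $W$ meets $D$ and \textit{negative} otherwise. In the first case we also call $W$ \textit{contaminated}. The \textit{group testing} problem, which goes back to Dorfman \cite{Dorfman}, is to determine $D$ by few tests; see \cite{DuHwangBook} for background. When tests are slow, one performs them in \textit{stages}: all pools of a stage are tested simultaneously, and their choice may depend only on the results of earlier stages. Our algorithms are deterministic and must determine $D$ with certainty. We write $\log$ for the binary logarithm.

Let $M(d,n)$ be the optimal worst case number of tests if $d$ is known and the number of stages is unrestricted. For $0<d<n$ we have
\begin{equation}\label{eq:M}
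\max\Big\{d,\ d\log\frac nd\Big\}\leq M(d,n)\leq d\lceil\log n\rceil .
\end{equation}
The upper bound comes from repeated binary search, and $d\log(n/d)\leq\log\binom nd$ is the counting bound. For the bound $d$, note that among $d+1$ items only singleton tests give information.

For an algorithm $A$ which does not know $d$, let $M_A(d\,|\,n)$ and $R_A(d\,|\,n)$ be the largest numbers of tests and of stages which it uses on inputs with exactly $d$ defectives.

\begin{definition}\cite{DuHwang1993}
Algorithm $A$ is competitive if there are constants $c$ and $a$ such that $M_A(d\,|\,n)\leq cM(d,n)+a$ whenever $0\leq d<n$.
\end{definition}

Much of the work on competitive algorithms concerns the ratio $c$. Du and Hwang \cite{DuHwang1993} obtained $2.75$. After several improvements, among them \cite{BarNoy,Schlaghoff}, Scheidweiler and Triesch \cite{ST} reached $1.452$ and proved that $c>1.31$ is necessary. Cheng, Du and Xu \cite{ZigZag} use $d\log(n/d)+3d+O(\log^2d)$ tests. These papers do not restrict the number of stages. Cheng, Du and Zheng \cite{CDZ} treat it as a secondary criterion.

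If $d$ is known, then $O(d\log(n/d))$ tests in two stages suffice for $d\leq n/2$, as shown by De Bonis, G\k{a}sieniec and Vaccaro \cite{DGV}. If $d$ is unknown, but randomization and a small failure probability are allowed, a constant number of stages still suffices \cite{DM2010,DM2012}. Damaschke and Sheikh Muhammad discovered that deterministic algorithms behave differently.

\begin{theorem}\cite{DM2010}\label{thm:DM}
A deterministic algorithm which does not know $d$ and uses $O(d\log n)$ tests needs $\Omega(\log d/\log\log d)$ stages in the worst case. There is such an algorithm with $O(\log d)$ stages.
\end{theorem}

To our knowledge, neither bound has been improved since. We show that the optimal number of stages is
\[
(1+o(1))\frac{\log d}{\log\log d}\qquad(d\to\infty),
\]
uniformly in $n>d$. For $n\geq d^2$ we also determine the second order term. Moreover, this number of stages can be achieved with at most $(1+\epsilon)M(d,n)$ tests whenever $d/n$ is positive and small enough in terms of $\epsilon$.

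Our approach shares some features with that of Scheidweiler and Triesch \cite{ST}. Their algorithm lets test sizes expand geometrically, keeps a stock of disjoint contaminated sets instead of searching them at once, and falls into phases, each of which is paid for by what it finds. We use a similar stock as a certificate that $d$ is large, and charge each phase to the growth of the stock. The main new ingredient is to run all sizes of an expansion in the same stage, with the tests divided unevenly among them. Every stage then either enlarges the certificate by a large factor or removes many candidates.

The algorithm is developed in Section 2, and the matching lower bound is proved in Section 3.

\section{An algorithm with $(1+o(1))\log d/\log\log d$ stages}

We begin with two tools. The first is a standard probabilistic construction, close to the selectors of \cite{DGV}. The point of this version is that $\Delta$ may be much smaller than $\log N$.

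\begin{lemma}\label{lem:partitions}
Let $N,q,\Delta$ be positive integers. Every set of $N$ elements has $\Delta$ partitions into $16q$ possibly empty classes with the following property. However we select at most $q$ classes in each partition, fewer than $\max\{4q,N2^{-\Delta}\}$ elements lie in a selected class of every partition.
\end{lemma}

\noindent\textit{Proof:}
Let $t=\lceil\max\{4q,N2^{-\Delta}\}\rceil$. We may assume that $t\leq N$ and that exactly $q$ classes are selected in each partition. Choose the class of each element in each partition uniformly and independently. Since $q\leq t/4$ and $eN/t\leq(2e)^\Delta$, the probability that some selection retains $t$ elements is at most
\[
\binom{16q}{q}^{\Delta}\binom Nt16^{-\Delta t}
\leq(16e)^{q\Delta}\Big(\frac{eN}{t}\Big)^t16^{-\Delta t}
\leq\Big(\frac{(16e)^{1/4}\cdot2e}{16}\Big)^{\Delta t}<1 .
\]
\hfill$\Box$

\medskip
For the second tool, let $n=2^\nu$ and identify the items with the binary strings of length $\nu$. A \textit{cell} of \textit{height} $h$ is the set of all $2^h$ strings with a given prefix of length $\nu-h$. The following count plays a role similar to that of Jensen's inequality in \cite{ST}.

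\begin{lemma}\label{lem:cells}
For $d\geq1$, at most $d\log(n/d)+3d$ cells are contaminated.
\end{lemma}

\noindent\textit{Proof:}
At most $\min\{2^t,d\}$ contaminated cells have a prefix of length $t$. The lengths $t\leq\log d$ contribute at most $2d$ cells, and there are at most $\log(n/d)+1$ other lengths.\hfill$\Box$

\medskip
Our algorithm uses two subroutines, SIEVE and DECODE. The first needs few stages but wastes a constant factor in the number of tests. The second is economical but may be slow.

\subsubsection*{Procedure SIEVE}

The input is a family $\cU$ of disjoint subsets of $S$ and positive integers $k,L,g$ with $|\cU|\leq2^Lk$. The procedure finds all contaminated members of $\cU$. Here $k$ is a first guess for their number, and $g$ allows us to trade tests for stages. Put $\cU_1=\cU$ and $k_1=k$. For $i=1,2,\ldots$ do the following.

\begin{enumerate}
\item If $|\cU_i|\leq8k_i$, test all members of $\cU_i$ separately in one stage and stop.
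\item Otherwise let $J_i=1+\lceil\log i\rceil$. For each \textit{scale} $j=1,\ldots,J_i$, apply Lemma \ref{lem:partitions} to the set $\cU_i$ with
\[
q_{ij}=g2^jk_i,\qquad
\Delta_{ij}=\begin{cases}L&\text{if }j=1,\\ \lceil(J_i-j+1)L/i\rceil&\text{if }j\geq2.\end{cases}
\]
Each class gives a pool, namely the union of its members. Test the pools of all scales in one stage, which we call \textit{round} $i$.
\item Let $\cU_{i+1}$ consist of the members of $\cU_i$ which lie in no negative pool. Say that scale $j$ \textit{overflows} if one of its partitions has more than $q_{ij}$ positive classes. Let $j_i$ be the least scale which does not overflow, or $j_i=J_i+1$ if all of them do. Put $k_{i+1}=g2^{j_i-1}k_i$.
\end{enumerate}

\begin{theorem}\label{thm:sieve}
Let $m$ be the number of contaminated members of $\cU$ and let $\kappa=\max\{k,m\}$. Then SIEVE finds these members
\begin{itemize}
\item[i)] in at most $\sigma+2$ stages, where $\sigma\geq0$ is an integer with $g^\sigma\sigma!\leq\kappa/k$,
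\item[ii)] by at most $840\,g\kappa L$ tests.
\end{itemize}
\end{theorem}

\noindent\textit{Proof:}
Contaminated members are never discarded, so the output is correct. We record two facts about round $i$. If $j_i\geq2$, then scale $j_i-1$ overflows. This exhibits more than $k_{i+1}$ disjoint classes with a contaminated member, so
\begin{equation}\label{eq:grow}
2k_i\leq k_{i+1}<m\qquad\text{if }j_i\geq2 .
\end{equation}
If $j_i\leq J_i$, we select the positive classes of scale $j_i$ in Lemma \ref{lem:partitions}. As $4q_{ij_i}=8k_{i+1}$, we get
\begin{equation}\label{eq:shrink}
|\cU_{i+1}|<\max\{8k_{i+1},\ |\cU_i|2^{-\Delta_{ij_i}}\}\qquad\text{if }j_i\leq J_i .
\end{equation}
Since $|\cU_i|2^{-L}\leq k\leq k_{i+1}$, a round with $j_i=1$ is the last one. Hence the number $r$ of rounds is finite. If $r=0$, both claims hold with $\sigma=0$, so let $r\geq1$. Then $j_i\geq2$ for all $i<r$, which gives
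\[
k_r\leq\kappa,\qquad k_1+\dots+k_r\leq2\kappa,\qquad 8\cdot2^{r-1}k\leq8k_r<|\cU_r|\leq2^Lk .
\]
In particular $r\leq L$.

i) For $i<r$, let $x_i=\log(|\cU_i|/|\cU_{i+1}|)\geq0$. Since $|\cU_r|>k$, we have $\sum_{i<r}x_i\leq L$. We claim that
\begin{equation}\label{eq:tradeoff}
j_i-1\geq J_i-\frac{i\,x_i}{L}\qquad\text{for }i<r.
\end{equation}
This is clear if $j_i=J_i+1$. Otherwise $2\leq j_i\leq J_i$. Round $i+1$ takes place, so $|\cU_{i+1}|>8k_{i+1}$, and (\ref{eq:shrink}) yields $x_i\geq\Delta_{ij_i}\geq(J_i-j_i+1)L/i$. This is (\ref{eq:tradeoff}). With $\sigma=r-1$ we obtain
\[
\log\frac{\kappa}{k}\geq\log\frac{k_r}{k}=\sum_{i=1}^{\sigma}(\log g+j_i-1)
\geq\sigma\log g+\sum_{i=1}^{\sigma}(1+\log i)-\sigma=\log(g^\sigma\sigma!) .
\]
The number of stages is at most $r+1=\sigma+2$.

ii) We have $2^{J_i}<4i$ and $\sum_{j=1}^J2^j(J-j+1)\leq2^{J+2}$. Using $i\leq L$, the number of tests in round $i$ is at most
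\[
16gk_i\sum_{j=1}^{J_i}2^j\Delta_{ij}
\leq16gk_i\Big(2L+2^{J_i+2}\frac Li+2^{J_i+1}\Big)
\leq16gk_i(18L+8i)\leq416\,gk_iL .
\]
All rounds together need at most $832\,g\kappa L$ tests. The final stage needs at most $8k_{r+1}\leq8g\kappa$ tests, because $k_{r+1}=gk_r$ if $j_r=1$ and $k_{r+1}<m$ otherwise.\hfill$\Box$

\medskip
This already closes the gap in Theorem \ref{thm:DM}. Apply SIEVE to the $n\geq2$ singletons, with $k=1$ and $L=\lceil\log n\rceil$. For $d\geq1$ it uses
\begin{equation}\label{eq:simple}
\text{at most }1680\,gd\log n\text{ tests in at most }\sigma+2\text{ stages, where }g^\sigma\sigma!\leq d .
\end{equation}
The rest of this section brings the number of tests down to the counting bound.

\subsubsection*{Procedure DECODE}

The input is a contaminated cell $X$ of height $h\geq1$ and an integer $b\geq1$. The procedure either reads off further digits of the defectives in $X$ or splits them into two groups. This alternative was used by D'yachkov, Vorobyev, Polyanskii and Shchukin \cite{DVPS} to find $d$ defectives by $(2d-1)(1+o(1))\log n$ tests in $2d-1$ stages. We apply it to short blocks of digits and use Berger's code \cite{Berger}.

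Let $\beta=\min\{b,h\}$. The subcells of $X$ of height $h-\beta$ correspond to the words $x\in\{0,1\}^\beta$. The \textit{codeword} $w(x)$ consists of $x$, followed by the number of zeros of $x$ written with $\lceil\log(\beta+1)\rceil$ binary digits. If $w(x)\leq w(x')$ in every coordinate, then $x\leq x'$ in every coordinate and $x'$ has at least as many zeros as $x$. Hence $x=x'$.

In a first stage we test, for each coordinate, the union of the subcells whose codewords have a $1$ there. The result is the coordinatewise maximum of the codewords of the contaminated subcells. So it is a codeword if and only if exactly one subcell is contaminated. There are two cases.

\begin{itemize}
\item \textit{Success.} The result is a codeword. We return the corresponding subcell.
\item \textit{Failure.} Otherwise, in a second stage we test for each $t\leq\beta$ the union of the subcells with $x_t=0$. Now we know the first position $t$ in which two contaminated subcells differ, and the common digits before it. We return the two cells given by these digits, followed by $0$ and by $1$.
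\end{itemize}

In both cases the returned cells are contaminated and cover $D\cap X$. A failure costs at most $3b$ tests. For every $p\geq1$ we have $\log(\beta+1)\leq\log p+\log(1+\beta/p)\leq\log p+\beta/p+1$, so a success costs at most
\begin{equation}\label{eq:success}
\Big(1+\frac1p\Big)\beta+\log p+2
\end{equation}
tests.

\subsubsection*{Main Procedure}

Fix an integer $p\geq2$. By adding fewer than $n$ dummy items which are not defective, we may assume that $n=2^\nu$. This raises $d\log(n/d)$ by at most $d$.

Algorithm $A_p$ first tests $S$ and stops if the test is negative. From then on it maintains a stock $\cC$ of disjoint contaminated cells which cover $D$, beginning with $\cC=\{S\}$. Thus $|\cC|\leq d$. A cell of $\cC$ is \textit{active} if its height is positive. As long as there is an active cell, the algorithm executes the following \textit{phase}.

\begin{enumerate}
\item Put $K=|\cC|$, $\ell=\nu-\lfloor\log K\rfloor$ and $b=\lceil\ell/p\rceil$. These values are fixed for the phase. All calls of SIEVE use $L=b+1$ and $g=1$.
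\item \textit{Opening step.} Divide every active cell, of height $h$ say, into its subcells of height $\max\{0,\min\{h,\ell\}-b\}$. Apply SIEVE with $k=K$ to the family of all these subcells, and replace the active cells by the contaminated subcells.
\item While $|\cC|<2K$ and there is an active cell, do one of the following.
\begin{itemize}
\item \textit{Decoding step}, if at least $K/p$ cells are active. Apply DECODE to all active cells in parallel, and replace them by the returned cells.
\item \textit{Sieving step}, if fewer than $K/p$ cells are active. Divide every active cell, of height $h$ say, into its subcells of height $\max\{0,h-b\}$. Apply SIEVE with $k=\lceil K/p\rceil$ to the family of all these subcells, and replace the active cells by the contaminated subcells.
\end{itemize}
\end{enumerate}

At the start of a phase $K<n$, so $\ell,b\geq1$. Every step lowers the heights of all active cells, and $|\cC|$ never decreases. Hence the algorithm terminates, and then $\cC$ consists of the $d$ defective singletons.

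We check the condition $|\cU|\leq2^Lk$ for the calls of SIEVE. It is clear for a sieving step. In the opening step, a cell of height $h$ has at most $2^b$ parts if $h\leq\ell$ and at most $2^{b+h-\ell}$ parts otherwise. As the cells are disjoint, the number of parts, including the inactive cells, is at most
\begin{equation}\label{eq:parts}
2^b(K+2^{\nu-\ell})\leq2^{b+1}K .
\end{equation}

\subsubsection*{A Single Phase}

Let $K'$ be the size of $\cC$ at the end of the phase. For a call of SIEVE, let $\kappa$ be as in Theorem \ref{thm:sieve}.

\begin{lemma}\label{lem:phase}
Every phase has the following properties.
\begin{itemize}
\item[i)] $b\leq\frac2p\log\frac{4n}{K'}+2$.
\item[ii)] There are at most $p$ calls of SIEVE. Taken over these calls, $\sum\kappa\leq3K'$ and $\prod(\kappa/k)\leq(2p)^pK'/K$.
\item[iii)] There are at most $4pK$ calls of DECODE, at most $K'$ of them fail, and there are at most $4p^2$ decoding steps.
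\end{itemize}
\end{lemma}

\noindent\textit{Proof:}
i) Every step after the opening step starts with fewer than $2K$ cells and replaces each by at most $2^b$ cells. Together with (\ref{eq:parts}), this shows $K'\leq2^{b+1}K$. Therefore $\ell\leq\log(n/K)+1\leq\log(4n/K')+b$. Now $b\leq\ell/p+1$ and $p\geq2$ give the claim.

ii) After the opening step all heights are at most $(p-1)b$. A sieving step lowers every positive height by $b$ or to zero, so there are at most $p-1$ sieving steps.

In each call, the number of active cells is at most $k$. Hence $\kappa$ is at most $k$ plus the increase of $|\cC|$ in that step. A sieving step can only occur if $K>p$, and then $k\leq2K/p$. Thus $\sum\kappa\leq K+2K+(K'-K)\leq3K'$.

Furthermore, $k\geq K/p$, and $\kappa$ is at most the size of $\cC$ after the step. This size is less than $2K$ unless the step is the last one of the phase. So $\kappa/k\leq2p$, except that in the last step we may only have $\kappa/k\leq pK'/K$. As $K'\geq K$, the bound on the product follows.

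iii) Each failure increases $|\cC|$ by one, so there are at most $K'$ failures. Suppose that there is a decoding step, and let $\cC^*$ be the stock just before the last one. Then $|\cC^*|<2K$. So fewer than $K$ failures occurred earlier in the phase, and the last decoding step makes fewer than $2K$ calls. Every cell on which DECODE succeeded earlier in the phase contains a cell of $\cC^*$. A fixed cell of $\cC^*$ lies in at most $p$ such cells, since each success lowers the height by $b$ or to zero. The number of calls is therefore at most $K+2K+2pK\leq4pK$. Each decoding step makes at least $K/p$ calls, which gives the last claim.\hfill$\Box$

\subsubsection*{Summing over the Phases}

Let $d\geq1$ and let $E$ be the number of phases. Although the stock may merely double in a phase, $E$ is much smaller than $\log d$.

\begin{lemma}\label{lem:phases}
If $n\geq d^2$, then $E\leq2p$. Otherwise $E\leq1+p\ln(2\log d)$.
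\end{lemma}

\noindent\textit{Proof:}
Let $H$ be the largest height in $\cC$. Initially $H=\nu$, and a phase starts only if $H\geq1$. An opening step reduces $H$ to at most $\max\{0,\min\{H,\ell\}-\ell/p\}$. If $n\geq d^2$, then $\ell\geq\nu-\log d\geq\nu/2$, so $H$ drops by at least $\nu/(2p)$ or to zero in each phase. In any case $H$ is multiplied by at most $1-1/p$ in each phase. If $n<d^2$, then $\nu<2\log d$, and the second claim follows.\hfill$\Box$

\medskip
We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a deterministic algorithm $A$ which does not know $d$, uses one test if $d=0$, and satisfies the following for $1\leq d\leq n$:
\begin{itemize}
\item[i)] $M_A(d\,|\,n)\leq(1+\epsilon)\,d\log\frac nd+C_\epsilon d$, where $C_\epsilon$ depends only on $\epsilon$. In particular, $A$ is competitive.
\item[ii)] $R_A(d\,|\,n)\leq(1+o(1))\frac{\log d}{\log\log d}$ as $d\to\infty$, uniformly in $n$.
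\item[iii)] $R_A(d\,|\,n)\leq\frac{\log d}{\log\log d-\log\log\log d-O_\epsilon(1)}$ if $d$ is large and $n\geq d^2$.
\end{itemize}
\end{theorem}

\noindent\textit{Proof:}
We take $A=A_p$ with $p$ large in terms of $\epsilon$.

i) A successful call of DECODE descends from a cell through a chain of $\beta$ contaminated proper subcells. No cell occurs in two such chains. By Lemma \ref{lem:cells}, the terms $(1+1/p)\beta$ in (\ref{eq:success}) therefore add up to at most
\begin{equation}\label{eq:mainterm}
\Big(1+\frac1p\Big)\Big(d\log\frac nd+3d\Big).
\end{equation}
Put $\psi(x)=x\log(4n/x)$, which is increasing on $(0,n]$. By Theorem \ref{thm:sieve} and Lemma \ref{lem:phase}, the number of all other tests in a phase is at most
\[
840(b+1)\cdot3K'+3bK'+4pK(\log p+2)=O\Big(\frac{\psi(K')}{p}+K'p\log p\Big),
\]
with an absolute implied constant. Let $K_1',\ldots,K_E'$ be the values of $K'$ in the successive phases. They are at most $d$, and every phase except possibly the last one at least doubles the stock. Thus $K'_{E-1-j}\leq d/2^j$ for $0\leq j\leq E-2$, which gives $\sum_eK_e'\leq3d$ and
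\[
\sum_e\psi(K_e')\leq\psi(d)+\sum_{j\geq0}\frac d{2^j}\Big(\log\frac{4n}d+j\Big)=3\psi(d)+2d .
\]
Adding (\ref{eq:mainterm}) and the first test, we get
\[
M_A(d\,|\,n)\leq\big(1+O(1/p)\big)\,d\log\frac nd+O(dp\log p).
\]
This proves the bound in i), and $A$ is competitive by (\ref{eq:M}).

ii) There are $B\leq pE$ calls of SIEVE. Let $\sigma_1,\ldots,\sigma_B$ be the integers which Theorem \ref{thm:sieve} provides for them, and let $\rho$ be their sum. A decoding step takes at most two stages, so
\begin{equation}\label{eq:stages}
R_A(d\,|\,n)\leq\max\,(1+\rho+2pE+8p^2E),
\end{equation}
where the maximum is over all inputs with $d$ defectives. The product of the ratios $K'/K$ over all phases equals $d$. Hence Lemma \ref{lem:phase} ii) gives $\sigma_1!\cdots\sigma_B!\leq(2p)^{pE}d$. By the multinomial theorem, $\rho!\leq B^\rho\sigma_1!\cdots\sigma_B!$. For $\rho\geq1$, the estimate $\rho!\geq(\rho/e)^\rho$ now yields
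\begin{equation}\label{eq:rho}
\rho\log\frac{\rho}{epE}\leq\log d+pE\log(2p).
\end{equation}
By Lemma \ref{lem:phases}, $E=O_p(\log\log d)$. So for large $d$, either $\rho\leq\log d/\log\log d$, or (\ref{eq:rho}) implies
\begin{equation}\label{eq:final}
\rho\leq\frac{\log d+pE\log(2p)}{\log\log d-\log\log\log d-\log(epE)} .
\end{equation}
In the first case (\ref{eq:final}) holds as well. Together with (\ref{eq:stages}) this proves ii).

iii) For $n\geq d^2$ we have $E\leq2p$, so all terms involving $E$ in (\ref{eq:stages}) and (\ref{eq:final}) are $O_p(1)$. The additive constants can be absorbed in the denominator, because $\log d/(\log\log d)^2\to\infty$.\hfill$\Box$

\section{A lower bound}

Fix $n$ and $c\geq1$, and let $A$ be an algorithm with
\begin{equation}\label{eq:budget}
M_A(k\,|\,n)\leq ck\log n\qquad\text{for all }1\leq k<n .
\end{equation}
By (\ref{eq:M}), every competitive algorithm satisfies (\ref{eq:budget}) with a constant $c$ which does not depend on $n$.

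As in \cite{DM2010} and \cite{ST}, we let $A$ play against an adversary who does not fix the number of defectives in advance. The order of magnitude of the resulting bound is that of Theorem \ref{thm:DM}. We give a short counting argument which yields the sharp constant and covers all $n>d$.

The adversary keeps two sets $X\subseteq Y\subseteq S$ such that
\begin{equation}\label{eq:invariant}
\text{every set $D$ with $X\subseteq D\subseteq Y$ is consistent with all answers so far.}
\end{equation}
Initially, $X$ is a single item and $Y=S$. Suppose that $|X|<n$ and that $A$ proposes a stage with $m$ nonempty pools. Then $A$ also performs this stage on the input $D=X$, so (\ref{eq:budget}) gives
\begin{equation}\label{eq:m}
m\leq c|X|\log n .
\end{equation}
The adversary uses one of the following two strategies throughout the game.

\begin{itemize}
\item[-] \textit{Strategy 1.} Answer ``positive'' to every test, add one item of each pool to $X$, and keep $Y=S$.
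\item[-] \textit{Strategy 2}, with a positive integer parameter $\gamma$. Let $k=\gamma|X|$, where $k\leq|Y|$ is required. Classify the $k$-element sets $Z\subseteq Y$ by the results which $X\cup Z$ would produce in this stage. Give the answers of a largest class. Let $U$ be the union of the sets in this class and let $Z$ be one of them. Replace $Y$ by $X\cup U$, and then $X$ by $X\cup Z$.
\end{itemize}

Both strategies preserve (\ref{eq:invariant}), since the new $X$ meets every positive pool and the new $Y$ meets no negative pool. By (\ref{eq:m}), Strategy 1 multiplies $|X|$ by at most $1+c\log n$. Strategy 2 multiplies $|X|$ by at most $1+\gamma$. It has at most $2^m$ classes to choose from, so
\[
2^{-m}\leq\binom{|U|}k\Big/\binom{|Y|}k\leq\Big(\frac{|U|}{|Y|}\Big)^k ,
\]
and (\ref{eq:m}) gives
\begin{equation}\label{eq:Y}
|U|\geq2^{-m/k}|Y|\geq n^{-c/\gamma}|Y| .
\end{equation}

\begin{theorem}\label{thm:strategy}
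Let $A$ satisfy (\ref{eq:budget}), let $1<d<n$, and let $s$ be a positive integer. Then $R_A(d\,|\,n)>s$ in each of the following cases:
\begin{itemize}
\item[i)] $(1+c\log n)^s<d$,
\item[ii)] $(2cs+2)^s<d$ and $n\geq d^2$.
\end{itemize}
\end{theorem}

\noindent\textit{Proof:}
It suffices to keep $|X|<d\leq|Y|$ during the first $s$ stages. For then some set $D$ of size $d$ lies between $X$ and $Y$. Both $D$ and $X$ are consistent with all answers, so $A$ cannot have stopped on input $D$.

In case i), Strategy 1 achieves this. In case ii), use Strategy 2 with $\gamma=\lceil2cs\rceil$, so that $(1+\gamma)^s<d$. By induction and (\ref{eq:Y}), after $t\leq s$ stages we have
\[
|X|\leq(1+\gamma)^t<d\qquad\text{and}\qquad|Y|\geq n^{1-t/(2s)}\geq\sqrt n\geq d .
\]
For $t<s$ these bounds also give $\gamma|X|<d\leq|Y|$, so the strategy can be applied in the next stage.\hfill$\Box$

\medskip
Theorem \ref{thm:strategy} and (\ref{eq:simple}) describe the trade-off between tests and stages uniformly in $c$. Let $c\geq1680$ and put $g=\lfloor c/1680\rfloor$, so that $g^ss!>(cs/10^4)^s$. Then, within the budget (\ref{eq:budget}), a single algorithm has the following property for every $s\geq1$: it finishes in $s+1$ stages whenever $1\leq d\leq(cs/10^4)^s$. On the other hand, no algorithm within this budget always finishes in $s$ stages if $(2cs+2)^s<d\leq\sqrt n$.

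For fixed $c$, we obtain the counterpart of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $A$ be competitive or, more generally, let it satisfy (\ref{eq:budget}) for all $n$ with a fixed $c\geq1$. Then
\begin{itemize}
\item[i)] $R_A(d\,|\,n)\geq\frac{\log d}{\log(2c\log d+2)}=(1-o(1))\frac{\log d}{\log\log d}$ for all $n>d>1$,
\item[ii)] $R_A(d\,|\,n)\geq\frac{\log d}{\log\log d-\log\log\log d+\log(16c)}$ if $d$ is large and $n\geq d^2$.
\end{itemize}
\end{theorem}

\noindent\textit{Proof:}
i) Let $s\geq0$ be the largest integer with $(2c\log d+2)^s<d$. It suffices to show $R_A(d\,|\,n)>s$, which is trivial for $s=0$. If $n<d^2$, then $1+c\log n<2c\log d+2$ and Theorem \ref{thm:strategy} i) applies. If $n\geq d^2$, then Theorem \ref{thm:strategy} ii) applies, because $s\leq\log d$.

ii) Let $s$ be the integer part of the claimed bound. For large $d$ we have $1\leq s\leq2\log d/\log\log d$, and hence
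\[
\log(2cs+2)\leq\log(4cs)\leq\log\log d-\log\log\log d+\log(8c).
\]
So $(2cs+2)^s<d$, and Theorem \ref{thm:strategy} ii) gives $R_A(d\,|\,n)\geq s+1$.\hfill$\Box$

\section{Conclusion}

Deterministic competitive group testing takes $(1+o(1))\log d/\log\log d$ stages. For $n\geq d^2$ the optimal number is
\[
\frac{\log d}{\log\log d-\log\log\log d+O(1)} .
\]
In this range, allowing any constant multiple of $d\log n$ tests instead of $(1+\epsilon)d\log(n/d)+O_\epsilon(d)$ affects only the term $O(1)$.

Two questions remain. The partitions of Lemma \ref{lem:partitions} can be found by exhaustive search, but we have no efficient deterministic construction. Also, our constant $C_\epsilon$ is large, and so is the resulting competitive ratio when $d$ is proportional to $n$. We do not know whether the optimal number of stages is compatible with a ratio as small as that of \cite{ST}.

\end{document}
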